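\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fin}{\mathrm{fin}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Triple Product and Toric Periods in Higher Rank]{Nonvanishing of Triple Product and Toric Periods in Higher Rank}
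\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a generic cusp form on a split adjoint simple group of rank at least two over a number field. We prove that $\int\varphi|u|^{2}\neq0$ for cusp forms $u$ in infinitely many irreducible representations of one fixed level. These representations may be taken supercuspidal at any given finite set of finite places. In particular, a cusp form on $\PGL_{n}$, $n\geq3$, is determined by its integrals against the densities $|u|^{2}$. For $\PGL_{n}$ we also show that every nonzero cusp form has a nonzero toric period for infinitely many extensions of degree $n$, with arbitrarily prescribed completions at finitely many places. Both statements fail for $\PGL_{2}$, where a central $L$-value is an obstruction. The proof uses Poisson summation on the Lie algebra to pass from elliptic orbits to the regular nilpotent orbit, which detects the Whittaker coefficient once the rank exceeds one.
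\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The triple product periods and the toric periods of a cusp form on $\PGL_{2}$ all vanish when its central $L$-value does. We show that generic cusp forms on split simple groups of higher rank have no such obstruction. Poisson summation on the Lie algebra ties both kinds of period to the Whittaker coefficient.

Let $G$ be a semisimple group over a number field $F$, and let $\varphi$ be a cusp form on $[G]=G(F)\backslash G(\A)$. For a vector $u$ in an irreducible cuspidal representation $\sigma$, and for an anisotropic maximal torus $T\subset G$, put
\begin{equation}\label{eq:periods}
\mathcal{T}(\varphi,u):=\int_{[G]}\varphi(g)|u(g)|^{2}\,dg,\qquad
\mathcal{P}_{T}(\varphi;g):=\int_{[T]}\varphi(tg)\,dt.
\end{equation}
If $G=\PGL_{2}$ and $\varphi$ lies in a cuspidal representation $\pi$, then schematically
\begin{equation}\label{eq:rank-one}
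\begin{aligned}
|\mathcal{T}(\varphi,u)|^{2}&\ \leftrightsquigarrow\ L(1/2,\pi)\,L(1/2,\pi\times\Ad\sigma),\\
|\mathcal{P}_{T}(\varphi;g)|^{2}&\ \leftrightsquigarrow\ L(1/2,\pi)\,L(1/2,\pi\otimes\eta_{T}),
\end{aligned}
\end{equation}
where $\eta_{T}$ is the quadratic character attached to $T$. Each relation leads to a question in higher rank.
\begin{itemize}
\item[\textbf{(1)}] \textbf{Triple products.}
The first relation comes from work of Harris and Kudla \cite{HK04}, Watson \cite{Wat02}, and Ichino \cite{Ich08}. If $L(1/2,\pi)=0$, then $\varphi$ is orthogonal to every density $|u|^{2}$, of any level and weight. The same factor appears in the quantum variance of Luo and Sarnak \cite{LS04}. One may ask whether a cusp form in higher rank can be orthogonal to all these densities.

\item[\textbf{(2)}] \textbf{Toroidal forms.}
The second relation is Waldspurger's formula \cite{Wal85}. Following Zagier \cite{Zag81}, a form is called \emph{toroidal} if $\mathcal{P}_{T}(\varphi;g)=0$ for all $T$ and $g$. Using the theorem of Friedberg and Hoffstein \cite{FH95}, Cornelissen and Lorscheid \cite{CL12} showed that a cuspidal representation of $\PGL_{2}$ is toroidal exactly when $L(1/2,\pi)=0$. They raised the case of $\mathrm{GL}_{n}$ and pointed out that no analogue of Waldspurger's formula is available there. Wielonsky \cite{Wie85} and Lachaud \cite{Lac09} treated Eisenstein series of type $(n-1,1)$. For unramified forms over $\mathbb{F}_{q}(t)$, see \cite{AP23,AM25}.
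\end{itemize}

In higher rank the subgroups in \eqref{eq:periods} are not spherical, and no formula like \eqref{eq:rank-one} is known. Results such as those of Reznikov \cite{Rez01} and Michels \cite{Mic22} fix $u$ or $T$ and produce some $\varphi$ with nonzero period. Here $\varphi$ is fixed, and we obtain the following.
\begin{itemize}
\item For each generic cusp form on a split adjoint simple group of rank at least two, infinitely many triple products $\mathcal{T}(\varphi,u)$ of a fixed level are nonzero (Theorem~\ref{thmA}).
\item For $\PGL_{n}$, $n\geq3$, nonzero toric periods occur under arbitrary local conditions on the torus (Theorem~\ref{thmB}). There is no restriction on the ramification of $\varphi$ and no condition resembling a root number.
\end{itemize}
We have not found either statement in the literature, even for $\PGL_{3}/\mathbb{Q}$.

\subsection{The Nonvanishing Theorems}
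From now on $G$ is a split adjoint simple group over $F$ of rank $r\geq2$. A cusp form is \emph{generic} if its Whittaker function \eqref{eq:whittaker} is not identically zero. On $\PGL_{n}$ every nonzero cusp form is generic \cite{Sha74}.

\subsubsection{Triple product periods}
\begin{thmx}\label{thmA}
Let $\varphi$ be a generic cusp form on $[G]$, and let $S$ be a finite set of finite places. There is a compact open subgroup $K\subset G(\A_{\fin})$ for which infinitely many pairwise nonisomorphic irreducible cuspidal representations $\sigma$ have the following properties.
\begin{enumerate}
\item The component $\sigma_{v}$ is supercuspidal for every $v\in S$.
\item Some $K$-invariant cusp form $u\in\sigma$ satisfies $\mathcal{T}(\varphi,u)\neq0$.
\end{enumerate}
\end{thmx}
The proof is completed in \textsection\ref{sec:proofA}.

\subsubsection{Toric periods}
For a field extension $E/F$ of degree $n$, let $T_{E}\subset\PGL_{n}$ be the torus $(\mathrm{Res}_{E/F}\mathbb{G}_{m})/\mathbb{G}_{m}$, embedded by a choice of basis of $E$.

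\begin{thmx}\label{thmB}
Let $n\geq3$, and let $\varphi$ be a nonzero cusp form on $[\PGL_{n}]$. Let $S$ be a finite set of places, and for $w\in S$ let $E_{w}$ be an \'etale $F_{w}$-algebra of degree $n$. There are infinitely many field extensions $E/F$ of degree $n$ such that $E\otimes_{F}F_{w}\simeq E_{w}$ for all $w\in S$ and
\begin{align*}
\mathcal{P}_{T_{E}}(\varphi;g)\neq0\qquad\text{for some }g\in\PGL_{n}(\A).
\end{align*}
\end{thmx}
We prove this in \textsection\ref{sec:proofB}.

\begin{remark}
By \eqref{eq:rank-one}, both theorems are false in rank one. The holomorphic cusp form of weight $18$ and level one gives a counterexample. The theorems let $\sigma$ and $E$ vary, and make no assertion about an individual $\sigma$ or $E$.
\end{remark}

\subsection{Applications of the Nonvanishing Theorems}
\subsubsection{Completeness of the densities}
\begin{cor}
Let $n\geq3$, and let $u$ range over the smooth vectors of the irreducible cuspidal representations of $\PGL_{n}(\A)$. The cuspidal projections of the functions $|u|^{2}$ span a dense subspace of $L^{2}_{\mathrm{cusp}}([\PGL_{n}])$.
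\end{cor}
Indeed, the orthogonal complement of their span is closed and invariant. If it were nonzero, it would contain a nonzero cusp form, contrary to Theorem~\ref{thmA}.

\subsubsection{Toroidal cusp forms}
Theorem~\ref{thmB} answers the cuspidal part of the question in \cite{CL12}: for $n\geq3$, no nonzero cusp form on $\PGL_{n}/F$ is toroidal. By imposing splitting conditions at auxiliary places, we may also require that the normal closure of $E$ have group $S_{n}$. Over $\mathbb{Q}$ we may take $E$ totally real. The periods are then integrals over the packets of periodic torus orbits studied in \cite{ELMV11}.

\subsection{Nonvanishing via Poisson Summation}
Let $\g$ be the Lie algebra of $G$. For a Schwartz--Bruhat function $\Phi$ on $\g(\A)$, define
\begin{equation}\label{eq:theta}
\Theta(\varphi,\Phi):=\int_{[G]}\varphi(g)\sum_{X\in\g(F)}\Phi(g^{-1}\cdot X)\,dg.
\end{equation}
This is the trace formula for Lie algebras \cite{Wal97,Cha02} with the weight $\varphi$ inserted. Weighted trace formulas go back to Jacquet and Zagier \cite{JZ87} and Zelditch \cite{Zel89}. For $\PGL_{2}$, the integral \eqref{eq:theta} gives Shintani's lift \cite{Shi75}.

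If $\Phi$ is supported on elliptic elements at one place, then $\Theta(\varphi,\Phi)$ is a sum of integrals of toric periods. It also equals $\Theta(\varphi,\widehat{\Phi})$, and on that side we isolate the regular nilpotent orbit. Its contribution involves the period of $\varphi$ over the centralizer $U$ of a regular nilpotent element.

In rank one, $U$ is a maximal unipotent subgroup, and this period vanishes by cuspidality. In higher rank, $U$ lies in the kernel of a nondegenerate character. For $\PGL_{3}$, the group $U$ consists of the upper unipotent matrices with $x_{12}=x_{23}$, and
\begin{align*}
\int_{[U]}\varphi(ug)\,du=\sum_{\alpha\in F^{\times}}W_{\varphi}\bigl(\mathrm{diag}(\alpha^{2},\alpha,1)g\bigr),
\end{align*}
where $W_{\varphi}$ is taken relative to $\psi(x_{12}-x_{23})$.

It remains to find an elliptically supported $\Phi$ for which the nilpotent term is nonzero. We use wave packets attached to solutions of
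\begin{align*}
[e,Y]=f.
\end{align*}
Here $e$ is regular nilpotent and $f$ defines the Whittaker character. For $\PGL_{n}$, the element $Y$ can generate any \'etale algebra. For the other groups, we reach the elliptic set by a second application of Poisson summation. Finally, we transfer the resulting toric period to the trace formula on $G$ weighted by $\varphi$, whose spectral terms are triple products.

\subsection{Structure of the Paper}
Part~1 isolates the nilpotent term of \eqref{eq:theta}. Part~2 builds the wave packets and solves the commutator equation. Part~3 deduces Theorem~\ref{thmB} and then Theorem~\ref{thmA}.

\subsection{Notation}
\subsubsection{Number fields and measures}
Let $\A$ be the adele ring of $F$, and fix a nontrivial character $\psi=\prod_{w}\psi_{w}$ of $F\backslash\A$. For a finite set $\Sigma$ of places, write $\A=F_{\Sigma}\times\A^{\Sigma}$. We fix an absolute value on each $F_{w}$ and a norm on $\g(F_{w})$, both written $|\cdot|$. At Archimedean places we use the ordinary modulus. Automorphic quotients of unipotent groups have volume one. Right translation is denoted by $R$.

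\subsubsection{The Lie algebra}
Fix a Borel subgroup $B=T_{0}N$ and a Chevalley basis with root vectors $X_{\alpha}$. Let $\theta$ be the highest root and $h$ the Coxeter number. We write $g\cdot X$ for the adjoint action. Grade $\g=\bigoplus_{|j|<h}\g_{j}$ by height, so that $\bb=\g_{\geq0}$ and $\nn=\g_{\geq1}$. The cocharacter $\rho^{\vee}$ of $T_{0}$ satisfies $\rho^{\vee}(t)\cdot X=t^{j}X$ for $X\in\g_{j}$.

Fix a nondegenerate invariant symmetric form $\langle\cdot,\cdot\rangle$ on $\g$. Locally and globally, put
\begin{align*}
\widehat{\Phi}(Y):=\int\Phi(X)\psi(-\langle X,Y\rangle)\,dX,
\end{align*}
with the self-dual measure.

The centralizer $G_{X}$ of a regular semisimple $X\in\g$ is a maximal torus. Over a field $k$, we call $X\in\g(k)$ \emph{elliptic} if it is regular semisimple and $G_{X}$ is anisotropic over $k$. For a local field $k$, an \emph{invariant cone} is an open subset of $\g(k)$ stable under $G(k)$ and $k^{\times}$. The elliptic elements form an invariant cone.

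An element of $\g_{1}$ or $\g_{-1}$ is \emph{generic} if its $r$ coordinates are all nonzero. Since $G$ is adjoint, $T_{0}(k)$ acts transitively on the generic elements of $\g_{\pm1}(k)$. For generic $f\in\g_{-1}(F)$, put $\psi_{f}(\exp Z):=\psi(\langle f,Z\rangle)$ for $Z\in\nn(\A)$, and
\begin{equation}\label{eq:whittaker}
W_{\varphi}(g):=\int_{[N]}\varphi(ng)\overline{\psi_{f}(n)}\,dn.
\end{equation}
Whether $W_{\varphi}$ vanishes identically does not depend on $f$.

\subsubsection{Regular elements}
Let $p_{1},\ldots,p_{r}$ be homogeneous generators of $F[\g]^{G}$, and put $\chi=(p_{1},\ldots,p_{r})$. For an invariant polynomial $p$, the gradient $\nabla p(X)$ lies in the center of the centralizer $\g^{X}$. Let $e_{0}$ be the sum of the $X_{\alpha}$ over the simple roots, and let $U$ be its centralizer in $G$. We use the following results of Kostant \cite{Kos59,Kos63,Kos78}, over any field $k\supseteq F$.
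\begin{itemize}
\item[(K1)] An element $X$ is nilpotent if and only if $\chi(X)=0$. If $\dim\g^{X}=r$, the vectors $\nabla p_{j}(X)$ form a basis of $\g^{X}$. The fiber of $\chi$ through a regular semisimple element is a single geometric orbit.
\item[(K2)] The group $U$ is a connected subgroup of $N$. The regular nilpotent elements of $\g(k)$ form the orbit $G(k)\cdot e_{0}$, and $N(k)\cdot e_{0}=e_{0}+\g_{\geq2}(k)$.
\item[(K3)] The algebra $\g^{e_{0}}$ is graded, and its degrees are the exponents of $G$. The exponent $1$ occurs once. For generic $f\in\g_{-1}$, the degrees of $\g^{f}$ are the negatives of the exponents.
\item[(K4)] For generic $f\in\g_{-1}(k)$, the nilpotent elements of $f+\bb(k)$ form the orbit $N(k)\cdot f$.
\item[(K5)] The element $e_{0}+cX_{-\theta}$ is regular semisimple for $c\neq0$.
\end{itemize}
Over a local field $k$, the invariant measure on the regular nilpotent orbit is a multiple of $\Phi\mapsto\int_{K_{0}}\int_{\nn(k)}\Phi(x\cdot Z)\,dZ\,dx$, where $K_{0}$ is a maximal compact subgroup with $G(k)=B(k)K_{0}$; see \cite{Rao72}. In particular, this measure is tempered.

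\part{The Global Fourier Identity}

\section{Poisson Summation Weighted by a Cusp Form}
We show that a test function annihilated by $\Theta$ is also annihilated by a nilpotent orbital integral weighted by $W_{\varphi}$.

Fix a cusp form $\varphi$ and a finite set $\Sigma$ of places containing the Archimedean ones. The function $g\mapsto\sum_{X}|\Phi(g^{-1}\cdot X)|$ has moderate growth, and $\varphi$ decreases rapidly. Thus \eqref{eq:theta} converges absolutely. Poisson summation and a change of variables give, for $x\in G(\A)$,
\begin{equation}\label{eq:poisson}
\Theta(\varphi,\Phi)=\Theta(\varphi,\widehat{\Phi}),\qquad
\Theta(R(x)\varphi,\Phi)=\Theta\bigl(\varphi,\Phi\circ\Ad(x)\bigr).
\end{equation}

\subsection{The Null Space}
\begin{defn}
Let $\mathcal{K}$ be the space of Schwartz--Bruhat functions $\Phi_{\Sigma}$ on $\g(F_{\Sigma})$ such that
\begin{equation}\label{eq:null}
\Theta(\varphi',\Phi_{\Sigma}\otimes\Phi^{\Sigma})=0
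\end{equation}
for every right translate $\varphi'$ of $\varphi$ and every $\Phi^{\Sigma}\in C_{c}^{\infty}(\g(\A^{\Sigma}))$.
\end{defn}

\begin{lemma}\label{lem:null}
Let $\Phi_{\Sigma}\in\mathcal{K}$.
\begin{enumerate}
\item Equation \eqref{eq:null} holds for every bounded Borel function $\Phi^{\Sigma}$ of compact support.
\item The Fourier transform and the inverse Fourier transform of $\Phi_{\Sigma}$ lie in $\mathcal{K}$.
\item Let $v\in\Sigma$ be finite, $c\in F_{v}$, and $p\in F[\g]^{G}$. Then $X\mapsto\psi_{v}(cp(X_{v}))\Phi_{\Sigma}(X)$ lies in $\mathcal{K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subset\g(\A^{\Sigma})$ be compact and open. By absolute convergence, the left side of \eqref{eq:null}, for $\Phi^{\Sigma}$ supported in $C$, is the integral of $\Phi^{\Sigma}$ against a finite complex Borel measure on $C$. This measure vanishes on all compact open subsets, so it is zero. This proves (1).

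The Fourier transform is a bijection of $C_{c}^{\infty}(\g(\A^{\Sigma}))$. Hence (2) follows from Poisson summation.

For (3), consider the disjoint Borel sets $\{Z\in\g(\A^{\Sigma}):p(Z)=a\}$, $a\in F$. A rational element $X$ contributes to the set indexed by $a$ only if $p(X)=a$. On that part of \eqref{eq:null}, the new factor is the constant $\psi_{v}(ca)$. Each part therefore vanishes by (1), and the sum over $a$ converges absolutely.
\end{proof}

\subsection{The Regular Nilpotent Orbit}
Let $f\in\g_{-1}(F)$ be generic with $\langle f,e_{0}\rangle=0$. Such elements exist because $r\geq2$. By (K3), $\g^{e_{0}}\subseteq Fe_{0}+\g_{\geq2}$. Hence $\psi_{f}$ is trivial on $U(\A)$.

\begin{prop}\label{prop:nilpotent}
For $\Phi_{\Sigma}\in\mathcal{K}$ and every right translate $\varphi'$ of $\varphi$,
\begin{align*}
\int_{U(F_{\Sigma})\backslash G(F_{\Sigma})}\Phi_{\Sigma}(g^{-1}\cdot e_{0})W_{\varphi'}(g)\,dg=0.
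\end{align*}
\end{prop}

\begin{proof}
Let $K\subset G(\A^{\Sigma})$ be a compact open subgroup fixing $\varphi'$. In Lemma~\ref{lem:null}(1), take for $\Phi^{\Sigma}$ the indicator function of $K\cdot e_{0}$. Only regular nilpotent elements of $\g(F)$ contribute, and they form one $G(F)$-orbit by (K2). For $g\in G(\A^{\Sigma})$, we have $g^{-1}\cdot e_{0}\in K\cdot e_{0}$ if and only if $g\in U(\A^{\Sigma})K$. Unfolding and removing a positive volume factor, we obtain
\begin{equation}\label{eq:U-period}
\int_{U(F_{\Sigma})\backslash G(F_{\Sigma})}\Phi_{\Sigma}(g^{-1}\cdot e_{0})\int_{[U]}\varphi'(ug)\,du\,dg=0.
\end{equation}

Exhaust $N(\A^{\Sigma})$ by compact open subgroups $N_{1}\subseteq N_{2}\subseteq\cdots$. Let $\nu_{j}$ be the image on $[N]$ of the invariant probability measure on $[U]\times N_{j}$ under $(u,x)\mapsto ux$. Apply \eqref{eq:U-period} to $R(x)\varphi'$ and average over $x\in N_{j}$ against $\overline{\psi_{f}(x)}$. Since $x$ commutes with $G(F_{\Sigma})$ and $\psi_{f}$ is trivial on $U(\A)$, the result is
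\begin{equation}\label{eq:averaged}
\int_{U(F_{\Sigma})\backslash G(F_{\Sigma})}\Phi_{\Sigma}(g^{-1}\cdot e_{0})\int_{[N]}\varphi'(ng)\overline{\psi_{f}(n)}\,d\nu_{j}(n)\,dg=0.
\end{equation}

Every weak limit of the $\nu_{j}$ on the compact space $[N]$ is right $N(\A^{\Sigma})$-invariant. Its lift to $N(F_{\Sigma})\times N(\A^{\Sigma})$ is thus the product of a Radon measure $\nu$ and a Haar measure. The measure $\nu$ is left invariant under $N(F)$, which is dense in $N(F_{\Sigma})$. So $\nu$ is a Haar measure as well, and $\nu_{j}$ converges to the invariant probability measure on $[N]$.

The inner integral in \eqref{eq:averaged} therefore tends to $W_{\varphi'}(g)$. It is bounded by $\|\varphi\|_{\infty}$, and the orbital measure is tempered. Dominated convergence finishes the proof.
\end{proof}

\part{Wave Packets and the Commutator Equation}

\section{Local Wave Packets}
We construct local functions with nonzero weighted nilpotent integral and with controlled Fourier support. The scaling by $\rho^{\vee}$ is the one used by Rodier \cite{Rod75} and by M\oe glin and Waldspurger \cite{MW87} to approximate Whittaker functionals. For the microlocal viewpoint, see \cite{NV21}.

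\begin{defn}
Let $k\supseteq F$ be a field. A pair $(e,Y)\in\g(k)^{2}$ is \emph{admissible} if $e\in e_{0}+\g_{\geq2}(k)$ and $f:=[e,Y]$ is a generic element of $\g_{-1}(k)$.
\end{defn}

For an admissible pair, $\langle f,e_{0}\rangle=\langle[e,Y],e\rangle=0$.

In this section $k=F_{w}$ and $\psi=\psi_{w}$. Fix an admissible pair $(e,Y)$ over $k$. Let $W$ be a bounded continuous function on $G(k)$ such that
\begin{equation}\label{eq:W-conditions}
W(ng)=\psi_{f}(n)W(g)\quad\text{for }n\in N(k),\qquad W(1)\neq0.
\end{equation}
For a Schwartz--Bruhat function $\Phi$ on $\g(k)$, put
\begin{align*}
\mu_{W}(\Phi):=\int_{U(k)\backslash G(k)}\Phi(g^{-1}\cdot e_{0})W(g)\,dg.
\end{align*}

\begin{prop}\label{prop:local}
Let $\Omega\subseteq\g(k)$ be an invariant cone.
\begin{enumerate}
\item If $Y\in\Omega$, there is $\Phi$ with $\mu_{W}(\Phi)\neq0$ and $\widehat{\Phi}\in C_{c}^{\infty}(\Omega)$.
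\item Suppose that $k$ is non-Archimedean and that $e+c\nabla p(Y)\in\Omega$, where $c\in k$ and $p\in F[\g]^{G}$ is homogeneous. Then there are $\Phi$ with $\mu_{W}(\Phi)\neq0$ and $c'\in k$ such that $\psi(c'p)\widehat{\Phi}$ is the Fourier transform of a function in $C_{c}^{\infty}(\Omega)$.
\end{enumerate}
\end{prop}
The proof is given in \textsection\ref{sec:proof-local}.

\subsection{Construction of the Test Function}
Fix a Schwartz--Bruhat function $\beta\geq0$ on $\g(k)$ such that $\beta(0)>0$ and $\widehat{\beta}$ has compact support. For $\tau\in k$ with $|\tau|$ large, put $t=\tau^{3}$ and $a=\rho^{\vee}(t)$. Define
\begin{equation}\label{eq:packet}
\Phi_{\tau}(X):=\beta(\tau^{2}(X-e))\,\psi(t\langle Y,X-e\rangle),\qquad
\Phi(X):=\Phi_{\tau}\bigl(t\,(a^{-1}\cdot X)\bigr).
\end{equation}

\begin{lemma}\label{lem:packet}
For all sufficiently large $|\tau|$, we have $\mu_{W}(\Phi)\neq0$.
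\end{lemma}

\begin{proof}
By (K2), write $e=n_{0}^{-1}\cdot e_{0}$ with $n_{0}\in N(k)$. Substitute $g=an_{0}xa^{-1}$. Then $g^{-1}\cdot e_{0}=t^{-1}(ax^{-1}\cdot e)$, and $W(g)=\psi_{f}(an_{0}a^{-1})W(axa^{-1})$. Hence $\mu_{W}(\Phi)$ is a nonzero multiple of
\begin{equation}\label{eq:rescaled}
\int_{G_{e}(k)\backslash G(k)}\Phi_{\tau}(x^{-1}\cdot e)W(axa^{-1})\,dx.
\end{equation}
We regard \eqref{eq:rescaled} as an integral over the points $X=x^{-1}\cdot e$ of the regular nilpotent orbit, with a measure independent of $\tau$. Put $\varepsilon=|\tau|^{-7/4}$. The function $\beta$ decreases rapidly, $W$ is bounded, and the measure is tempered. Thus the region $|X-e|>\varepsilon$ contributes $O_{A}(|\tau|^{-A})$ for every $A>0$.

Suppose $|X-e|\leq\varepsilon$. The orbit is a locally closed submanifold and the orbit map is a submersion onto it. We may therefore take $x=\exp(Z)\exp(Z')$, where $Z\in\nn(k)$, $Z'\in\g_{\leq0}(k)$, and $|Z|,|Z'|\ll\varepsilon$. Since $|a\cdot Z'|\ll\varepsilon$, continuity of $W$ gives
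\begin{align*}
W(axa^{-1})=\psi(t\langle f,Z\rangle)W(\exp(a\cdot Z'))=\psi(t\langle f,Z\rangle)(W(1)+o(1)).
\end{align*}
On the other hand, $X-e=-[Z+Z',e]+O(\varepsilon^{2})$. As $[e,Y]=f$ is orthogonal to $\g_{\leq0}$,
\begin{align*}
\langle Y,X-e\rangle=-\langle f,Z+Z'\rangle+O(\varepsilon^{2})=-\langle f,Z\rangle+O(\varepsilon^{2}).
\end{align*}
We have $|t|\varepsilon^{2}=|\tau|^{-1/2}$, so the two phases cancel up to $o(1)$. Consequently \eqref{eq:rescaled} equals
\begin{align*}
(W(1)+o(1))\int_{|X-e|\leq\varepsilon}\beta(\tau^{2}(X-e))\,dx+O_{A}(|\tau|^{-A}).
\end{align*}
Since $\beta\geq0$ and $\beta(0)>0$, the last integral is bounded below by a fixed negative power of $|\tau|$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:proof-local}
Take $\Phi$ from \eqref{eq:packet}, with $|\tau|$ large. For a constant $C_{\tau}$,
\begin{equation}\label{eq:packet-fourier}
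\widehat{\Phi}_{\tau}(t(Y+H))=C_{\tau}\,\psi(-t\langle Y+H,e\rangle)\,\widehat{\beta}(\tau H).
\end{equation}
This vanishes unless $|H|\ll|\tau|^{-1}$. If $Y\in\Omega$, then $\widehat{\Phi}_{\tau}\in C_{c}^{\infty}(\Omega)$. The function $\widehat{\Phi}$ is obtained from a multiple of $\widehat{\Phi}_{\tau}$ by a dilation and a conjugation. Together with Lemma~\ref{lem:packet}, this proves (1).

For (2), put $X_{1}=e+c\nabla p(Y)$. Let $\Phi_{\tau}^{\natural}$ be the function whose Fourier transform is $Y'\mapsto\psi(-tc\,p(t^{-1}Y'))\widehat{\Phi}_{\tau}(Y')$. By \eqref{eq:packet-fourier}, $\Phi_{\tau}^{\natural}(X)$ is a constant multiple of
\begin{equation}\label{eq:shear}
\int_{\g(k)}\widehat{\beta}(\tau H)\,\psi\bigl(t\langle Y+H,X-e\rangle-tc\,p(Y+H)\bigr)\,dH.
\end{equation}
Fix a small $\delta>0$, and replace $H$ by $H+H'$ with $|H'|\leq\delta|\tau|^{-2}$. This does not change $\widehat{\beta}(\tau H)$. On the support of the integrand,
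\begin{align*}
\bigl|tc\,\bigl(p(Y+H+H')-p(Y+H)-\langle\nabla p(Y),H'\rangle\bigr)\bigr|\ll|\tau|^{3}|\tau|^{-1}|H'|\leq\delta.
\end{align*}
If $\delta$ is small enough, independently of $\tau$, this error lies in the kernel of $\psi$. The substitution then multiplies \eqref{eq:shear} by $\psi(t\langle H',X-X_{1}\rangle)$. Hence \eqref{eq:shear} vanishes unless $|X-X_{1}|\ll_{\delta}|\tau|^{-1}$, and $\Phi_{\tau}^{\natural}\in C_{c}^{\infty}(\Omega)$ for large $|\tau|$.

The function $X\mapsto\Phi_{\tau}^{\natural}(t\,(a^{-1}\cdot X))$ also lies in $C_{c}^{\infty}(\Omega)$. Its Fourier transform is $\psi(c'p)\widehat{\Phi}$, with $c'=-ct^{1-2\deg p}$. This proves (2). \qed

\section{Admissible Pairs}
We produce global admissible pairs to which Proposition~\ref{prop:local} applies. Part (1) of that proposition will be used for $\PGL_{n}$, and part (2) for the other groups.

\subsection{The Variety of Admissible Pairs}
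Let $\Lambda$ be the $F$-variety of admissible pairs.

\begin{lemma}\label{lem:variety}
\leavevmode
\begin{enumerate}
\item The variety $\Lambda$ is smooth, geometrically irreducible, and rational over $F$. In particular, $\Lambda(F)$ is Zariski dense, and it is dense in $\Lambda(F_{\Sigma})$ for every finite $\Sigma$.
\item Let $e\in\nn(k)$ and $Y\in\g_{\geq-2}(k)$. Suppose that $[e,Y]$ is nilpotent, and that the $\g_{1}$-component of $e$ and the $\g_{-1}$-component of $[e,Y]$ are generic. Then $(e,Y)$ is $B(k)$-conjugate to an admissible pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in e_{0}+\g_{\geq2}$. By (K2) and (K3), $\g^{e}$ has dimension $r$ and is spanned by $e$ and elements of $\g_{\geq2}$. Thus $f\in\g_{-1}$ lies in $[e,\g]=(\g^{e})^{\perp}$ if and only if $\langle f,e_{0}\rangle=0$. Since $\ad e$ has constant rank, the map $(e,Y)\mapsto(e,[e,Y])$ makes $\Lambda$ a Zariski locally trivial affine bundle over
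\begin{align*}
(e_{0}+\g_{\geq2})\times\{f\in\g_{-1}\text{ generic}:\ \langle f,e_{0}\rangle=0\}.
\end{align*}
The base is a nonempty open subset of an affine space. This proves (1).

For (2), use (K4) to move $[e,Y]$ into $\g_{-1}$ by an element of $N(k)$. Then use $T_{0}(k)$ to make the $\g_{1}$-component of $e$ equal to $e_{0}$.
\end{proof}

We will apply (2) together with the implicit function theorem. Let $(e_{0},Y)$ be admissible, with $Y\in\g_{\geq-2}$ and $f=[e_{0},Y]$. By (K1), the linear combinations of the differentials of the functions $p_{j}([\cdot,\cdot])$ on $\nn\times\g_{\geq-2}$ at $(e_{0},Y)$ are the forms
\begin{equation}\label{eq:differential}
(\dot{e},\dot{Y})\longmapsto\langle Z,[\dot{e},Y]+[e_{0},\dot{Y}]\rangle=\langle[Y,Z],\dot{e}\rangle-\langle[e_{0},Z],\dot{Y}\rangle,\qquad Z\in\g^{f}.
\end{equation}
Note that $\nn^{\perp}=\bb$ and $(\g_{\geq-2})^{\perp}=\g_{\geq3}$.

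\subsection{\texorpdfstring{Type $A$}{Type A}}
Let $G=\PGL_{n}$, and identify $\g$ with $\mathfrak{sl}_{n}$. Write $E_{ij}$ for the matrix units and $v_{1},\ldots,v_{n}$ for the standard basis, so that $e_{0}=\sum_{i}E_{i,i+1}$. For an \'etale $F_{w}$-algebra $E_{w}$ of degree $n$, the set
\begin{align*}
\Omega(E_{w}):=\{X\in\g(F_{w}):\ F_{w}[X]\simeq E_{w}\}
\end{align*}
is a nonempty invariant cone. Membership in it depends only on $\chi(X)$.

\begin{prop}\label{prop:typeA}
Let $n\geq3$, let $\Sigma$ be finite, and choose an algebra $E_{w}$ for each $w\in\Sigma$. There is $(e,Y)\in\Lambda(F)$ with $Y\in\Omega(E_{w})$ for all $w\in\Sigma$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:variety}(1), it is enough to find such a pair over each $F_{w}$. Put $y=\sum_{i=1}^{n-2}y_{i}E_{i+2,i}$ and $y_{0}=y_{n-1}=0$. Then
\begin{align*}
f:=[e_{0},y]=\sum_{i=1}^{n-1}f_{i}E_{i+1,i},\qquad f_{i}=y_{i}-y_{i-1}.
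\end{align*}
If all $f_{i}$ are nonzero, then $(e_{0},y+z)$ is admissible for every $z\in\g^{e_{0}}$.

For $n=3$, the matrix $y+e_{0}+cE_{13}$ has characteristic polynomial $x^{3}-cy_{1}x-y_{1}$. Every \'etale cubic algebra has an invertible generator of trace zero, so this case is done.

\smallskip
\noindent\textit{A nilpotent point.}
Let $n\geq4$. If $n$ is even, put $Y_{0}=y+e_{0}^{n-1}$. If $n$ is odd, set $y_{2}=0$ and put $Y_{0}=y+e_{0}^{n-2}$. We choose the remaining $y_{i}\in F^{\times}$ so that all $f_{i}$ are nonzero,
\begin{equation}\label{eq:condition1}
y_{j+1}f_{2}\cdots f_{j}\neq f_{3}\cdots f_{j+2},\qquad1\leq j\leq n-3,
\end{equation}
and
\begin{equation}\label{eq:condition2}
\begin{cases}
y_{1}y_{3}\cdots y_{n-3}+y_{2}y_{4}\cdots y_{n-2}\neq0,&n\text{ even},\\
y_{1}+y_{n-2}\neq0,&n\text{ odd}.
\end{cases}
\end{equation}
Each condition excludes a proper closed subset. For $j=1$, condition \eqref{eq:condition1} reads $2y_{2}\neq y_{3}$. For $j\geq2$, its left side depends on $y_{1}$ and its right side does not.

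Up to nonzero scalars, $Y_{0}$ moves the basis vectors along the chain
\begin{equation}\label{eq:chain}
\begin{cases}
v_{2}\to v_{4}\to\cdots\to v_{n}\to v_{1}\to v_{3}\to\cdots\to v_{n-1}\to0,&n\text{ even},\\
v_{4}\to v_{6}\to\cdots\to v_{n-1}\to v_{1}\to v_{3}\to\cdots\to v_{n}\to v_{2}\to0,&n\text{ odd}.
\end{cases}
\end{equation}
Thus $Y_{0}$ is regular nilpotent. We claim that
\begin{align*}
\nn\times\g_{\geq-2}\ni(e,Y)\longmapsto\bigl(\chi([e,Y]),\chi(Y)\bigr)
\end{align*}
is a submersion at $(e_{0},Y_{0})$. Granting this, there are $F_{w}$-points $(e,Y)$ near $(e_{0},Y_{0})$ for which $[e,Y]$ is nilpotent and $\chi(Y)$ is any prescribed small vector. The cone $\Omega(E_{w})$ contains arbitrarily small elements. The proposition then follows from Lemma~\ref{lem:variety}(2).

\smallskip
\noindent\textit{Proof of the claim.}
By (K1) and \eqref{eq:differential}, we must show that the conditions
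\begin{equation}\label{eq:kernel}
Z\in\g^{f},\qquad Z'\in\g^{Y_{0}},\qquad[Y_{0},Z]\in\bb,\qquad Z'-[e_{0},Z]\in\g_{\geq3}
\end{equation}
force $Z=Z'=0$. Write $Z=\sum_{j=1}^{n-1}c_{j}f^{j}$ and $Z'=\sum_{j=1}^{n-1}d_{j}Y_{0}^{j}$.

We have $[Y_{0}-y,Z]\in\g_{\geq-1}$ and $[y,f^{j}]\in\g_{-j-2}$. Hence $c_{j}[y,f^{j}]=0$ for every $j$. For $j\leq n-3$, the $(j+3,1)$ entry of $[y,f^{j}]$ is
\begin{align*}
y_{1}(y_{j+1}f_{2}\cdots f_{j}-f_{3}\cdots f_{j+2}).
\end{align*}
By \eqref{eq:condition1}, $c_{j}=0$ for $j\leq n-3$. Put $b_{1}=f_{1}\cdots f_{n-2}$ and $b_{2}=f_{2}\cdots f_{n-1}$. Then $Z=c(b_{1}E_{n-1,1}+b_{2}E_{n,2})+c'E_{n,1}$ for some $c,c'$, and
\begin{multline}\label{eq:bracket}
[e_{0},Z]=c\bigl(b_{1}E_{n-2,1}+(b_{2}-b_{1})E_{n-1,2}-b_{2}E_{n,3}\bigr)\\
+c'(E_{n-1,1}-E_{n,2}).
\end{multline}
By \eqref{eq:kernel}, $Z'$ agrees with \eqref{eq:bracket} below the diagonal. The $(i,j)$ entry of $Z'$ is zero unless $v_{i}$ comes after $v_{j}$ in \eqref{eq:chain}.

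Suppose $n$ is even. The $(n-2,1)$ entry of $Z'$ is zero, so $c=0$. The $(n-1,1)$ and $(n,2)$ entries of $Z'$ are $d_{n/2-1}\,y_{1}y_{3}\cdots y_{n-3}$ and $d_{n/2-1}\,y_{2}y_{4}\cdots y_{n-2}$. Their sum is zero by \eqref{eq:bracket}. Then \eqref{eq:condition2} gives $d_{n/2-1}=0$, and hence $c'=0$.

Suppose $n$ is odd. The $(n-1,1)$ and $(n-1,2)$ entries of $Z'$ are zero. Moreover, $b_{2}-b_{1}=-f_{2}\cdots f_{n-2}(y_{1}+y_{n-2})\neq0$. Thus $c'=c=0$.

In both cases $Z=0$ and $Z'\in\g_{\geq3}$. Distinct powers of $Y_{0}$ have disjoint sets of nonzero entries. It therefore suffices to check that $Y_{0}^{j}\notin\g_{\geq3}$ for $1\leq j\leq n-1$. Elements of $\g_{\geq3}$ kill $v_{1}$ and $v_{2}$, and send $v_{4}$ into the line of $v_{1}$. For even $n$ we have $Y_{0}^{j}v_{2}\neq0$. For odd $n$, the vector $Y_{0}^{j}v_{4}$ lies outside the line of $v_{1}$ unless $j=(n-3)/2$, and in that case $Y_{0}^{j}v_{1}\neq0$. This proves the claim.
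\end{proof}

\subsection{The Remaining Types}
\begin{prop}\label{prop:other}
Suppose that $G$ is not of type $A$. There are $(e,Y)\in\Lambda(F)$ and $p\in\{p_{1},\ldots,p_{r}\}$ with $\langle\nabla p(Y),X_{\theta}\rangle\neq0$.
\end{prop}

By Lemma~\ref{lem:variety}(1), we may embed $F$ in $\mathbb{C}$ and look for a complex point. We first choose a suitable element of $\g_{-2}$.

\begin{lemma}\label{lem:y}
Suppose that $G$ is not of type $A$. There is $y\in\g_{-2}(\mathbb{C})$ such that $f=[e_{0},y]$ is generic and $[y,f]\notin[e_{0},\g^{f}\cap\g_{-4}]$.
\end{lemma}

\begin{proof}
Every simple root has a neighbor in the Dynkin diagram. Hence each coordinate of $[e_{0},y]$ is a nonzero linear form in $y$, and $f$ is generic on a dense open set. If $y$ lies in the subalgebra attached to a subdiagram, then $[e_{0},y]$ can be computed inside that subalgebra.

Suppose first that $4$ is not an exponent. Then $\g^{f}\cap\g_{-4}=0$ for generic $f$, and it suffices to show that the polynomial map $y\mapsto[y,[e_{0},y]]$ is nonzero. The diagram contains $A_{3}$, $B_{2}$, or $G_{2}$. In $\mathfrak{sl}_{4}$, the choice $y=E_{31}+E_{42}$ gives $f=E_{21}-E_{43}$ and $[y,f]=2E_{41}$. In the other two cases, let $\alpha$ and $\alpha'$ be the long and the short simple root, and take $y=X_{-\alpha-\alpha'}$. Then $f$ has a nonzero component along $X_{-\alpha'}$, so $[y,f]$ has one along $X_{-\alpha-2\alpha'}$.

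The remaining types are $D_{5}$ and $E_{6}$, where the exponent $4$ occurs once. Let $q(X)$ be the trace of $X^{5}$ in a minuscule representation of dimension $16$ or $27$, respectively. Then $\nabla q(f)\in\g^{f}\cap\g_{-4}$, and this space is a line for generic $f$. It suffices to find one $y$ for which $[y,f]$ and $[e_{0},\nabla q(f)]$ are linearly independent, since that condition is Zariski open.

Take a subdiagram $A_{4}\subset D_{5}$, and let $V$ be the standard representation of the corresponding $\mathfrak{sl}_{5}$. Up to duality, the minuscule representation restricts to $\wedge^{2}V\oplus V^{*}\oplus\mathbf{1}$, with the further summands $V\oplus V^{*}\oplus\mathbf{1}$ in type $E_{6}$. The trace of $X^{5}$ on $\wedge^{2}V$ is $-11\Tr X^{5}+10\Tr X^{2}\Tr X^{3}$. Thus, on $\mathfrak{sl}_{5}$,
\begin{equation}\label{eq:quintic}
q(X)=\pm(12\Tr X^{5}-10\Tr X^{2}\Tr X^{3}).
\end{equation}
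For $y=E_{31}+2E_{42}+E_{53}$, we compute
\begin{align*}
f=E_{21}+E_{32}-E_{43}-E_{54},\qquad[y,f]=3(E_{41}+E_{52}).
\end{align*}
The vector $\nabla q(f)$ has height $-4$ and commutes with the center of the Levi subalgebra of the subdiagram. So it is a multiple of $E_{51}$. It is nonzero by \eqref{eq:quintic}, because $\Tr(f^{4}E_{15})\neq0$. Finally, $[e_{0},E_{51}]=E_{41}-E_{52}$ is not proportional to $[y,f]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:other}]
Take $y$ and $f$ from Lemma~\ref{lem:y}, and put $Y_{0}=y+e_{0}$. Suppose that $Z\in\g^{f}$ and $[Y_{0},Z]\in\bb$. Write $Z=\sum_{m\geq1}Z_{m}$ with $Z_{m}\in\g^{f}\cap\g_{-m}$, and put $Z_{m}=0$ for $m\leq0$. Comparing heights gives
\begin{align*}
[e_{0},Z_{m}]+[y,Z_{m-3}]=0,\qquad m\geq2.
\end{align*}
By (K3), $Z_{1}$ is a multiple of $f$. The equation for $m=4$ and Lemma~\ref{lem:y} give $Z_{1}=0$. Since $\ad e_{0}$ is injective on $\g_{<0}$, induction yields $Z=0$.

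By \eqref{eq:differential}, the map $e\mapsto\chi([e,Y_{0}])$ on $\nn(\mathbb{C})$ is therefore a submersion at $e_{0}$. For every $Y\in\g_{\geq-2}(\mathbb{C})$ close to $Y_{0}$, there is then $e\in\nn(\mathbb{C})$ close to $e_{0}$ with $[e,Y]$ nilpotent. By Lemma~\ref{lem:variety}(2), a $B(\mathbb{C})$-conjugate of $(e,Y)$ is admissible.

The polynomials $D_{j}(Y):=\langle\nabla p_{j}(Y),X_{\theta}\rangle$ transform under $B$ by a character. If they all vanished on $\Lambda(\mathbb{C})$, they would vanish near $Y_{0}$ in $\g_{\geq-2}(\mathbb{C})$, and hence on all of $\g_{\geq-2}$. In particular $D_{j}(f)=0$ for all $j$. This is impossible, since the $\nabla p_{j}(f)$ span $\g^{f}$, which contains $X_{-\theta}$.
\end{proof}

\subsection{Elliptic Elements near a Regular Nilpotent}
The next lemma converts Proposition~\ref{prop:other} into the hypothesis of Proposition~\ref{prop:local}(2). The argument with affine generic elements follows Gross and Reeder \cite[\textsection9]{GR10}.

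\begin{lemma}\label{lem:elliptic}
Let $k=F_{v}$ be non-Archimedean. Let $e\in e_{0}+\g_{\geq2}(k)$, and let $Z\in\g(k)$ satisfy $\langle Z,X_{\theta}\rangle\neq0$. Then $e+cZ$ is elliptic for some $c\in k$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of the ring of integers $\mathcal{O}\subset k$. Let $z\neq0$ be the coefficient of $X_{-\theta}$ in $Z$. For $s\in k^{\times}$ tending to zero,
\begin{align*}
s^{-1}\rho^{\vee}(s)\cdot(e+\varpi s^{h}z^{-1}Z)\longrightarrow X_{*}:=e_{0}+\varpi X_{-\theta}.
\end{align*}
The elliptic elements form an invariant cone, so it suffices to show that $X_{*}$ is elliptic. It is regular semisimple by (K5).

Let $I$ be the Iwahori subgroup attached to $B$, and put $\mathfrak{i}^{+}=\nn(\mathcal{O})+\varpi\g(\mathcal{O})$. Call an element of $\mathfrak{i}^{+}$ \emph{affine generic} if its coefficients at the simple roots are units and its coefficient at $-\theta$ has valuation one. This property holds for $X_{*}$ and is preserved by $I$.

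Let $g\in G(k)$ centralize $X_{*}$. Write $g=i_{1}\dot{w}i_{2}$, where $i_{1},i_{2}\in I$ and $\dot{w}$ represents an element $w$ of the extended affine Weyl group. Then $\dot{w}$ sends the affine generic element $i_{2}\cdot X_{*}$ into $\mathfrak{i}^{+}$. So $w$ sends every simple affine root to a positive affine root, and has length zero. There are finitely many such $w$. Hence $G_{X_{*}}(k)$ is compact, and $G_{X_{*}}$ is anisotropic.
\end{proof}

\part{Nonvanishing of Periods}

\section{Toric Periods}
We combine Parts~1 and~2 to show that $\Theta(\varphi,\cdot)$ is nonzero on functions with prescribed local supports.

\subsection{Nonvanishing with Local Conditions}
\begin{prop}\label{prop:main}
Let $\varphi$ be a generic cusp form, and let $\Sigma$ be a finite set of places containing the Archimedean ones. For $w\in\Sigma$, define $\Omega_{w}$ as follows.
\begin{enumerate}
\item If $G=\PGL_{n}$, let $\Omega_{w}=\Omega(E_{w})$ for any \'etale $F_{w}$-algebra $E_{w}$ of degree $n$.
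\item If $G$ is not of type $A$, let $\Omega_{w}$ be $\g(F_{w})$ for Archimedean $w$, and the elliptic set for finite $w$.
\end{enumerate}
Then $\Theta(\varphi,\Phi_{\Sigma}\otimes\Phi^{\Sigma})\neq0$ for some $\Phi^{\Sigma}\in C_{c}^{\infty}(\g(\A^{\Sigma}))$ and some Schwartz--Bruhat function $\Phi_{\Sigma}$ supported in $\prod_{w\in\Sigma}\Omega_{w}$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{eq:poisson} and the invariance of the $\Omega_{w}$, every Schwartz--Bruhat function supported in $\prod_{w}\Omega_{w}$ then lies in $\mathcal{K}$.

Choose $(e,Y)\in\Lambda(F)$ by Proposition~\ref{prop:typeA} in case (1). In case (2), choose $(e,Y)$ and $p$ by Proposition~\ref{prop:other}. Form Whittaker functions with $f=[e,Y]$. Take a right translate $\varphi'$ of $\varphi$ with $W_{\varphi'}(1)\neq0$, and let $W$ be the restriction of $W_{\varphi'}$ to $G(F_{\Sigma})$.

We choose functions $\Phi_{w}$, $w\in\Sigma$, one at a time by Proposition~\ref{prop:local}. At the finite places in case (2) we use its second part, which applies by Lemma~\ref{lem:elliptic}. In all other situations we use its first part. At the first place $w$, apply the proposition to the restriction of $W$ to $G(F_{w})$. Then replace $W$ by
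\begin{align*}
g'\longmapsto\int_{U(F_{w})\backslash G(F_{w})}\Phi_{w}(g^{-1}\cdot e_{0})W(gg')\,dg,\qquad g'\in G(F_{\Sigma\setminus\{w\}}).
\end{align*}
This function is bounded and continuous, and satisfies \eqref{eq:W-conditions} at the remaining places. Continuing in this way, we obtain $\Phi_{\Sigma}=\bigotimes_{w}\Phi_{w}$ with
\begin{equation}\label{eq:contradiction}
\int_{U(F_{\Sigma})\backslash G(F_{\Sigma})}\Phi_{\Sigma}(g^{-1}\cdot e_{0})W_{\varphi'}(g)\,dg\neq0.
\end{equation}

In case (1), $\widehat{\Phi}_{\Sigma}$ is supported in $\prod_{w}\Omega_{w}$. In case (2), the product of $\widehat{\Phi}_{\Sigma}$ with the factors $\psi_{v}(c_{v}'p)$, for finite $v\in\Sigma$, is the Fourier transform of a function supported in $\prod_{w}\Omega_{w}$. In either case Lemma~\ref{lem:null} gives $\Phi_{\Sigma}\in\mathcal{K}$. Now \eqref{eq:contradiction} contradicts Proposition~\ref{prop:nilpotent}.
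\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{sec:proofB}
Let $E^{1},\ldots,E^{m}$ be any finite list of extensions of $F$ of degree $n$. Choose a finite place $v\notin S$ that splits completely in all of them, and let $E_{v}/F_{v}$ be a field extension of degree $n$. Let $\Sigma$ consist of $S$, $v$, and the Archimedean places. Choose $E_{w}$ arbitrarily where it has not been specified, and take $\Phi=\Phi_{\Sigma}\otimes\Phi^{\Sigma}$ from Proposition~\ref{prop:main}(1).

If $X\in\g(F)$ contributes to $\Theta(\varphi,\Phi)$, then $E=F[X]$ has the prescribed completions. The condition at $v$ shows that $E$ is a field and is not on our list. Its torus $T_{E}$ is $G(F)$-conjugate to $G_{X}$. Summing over the $G(F)$-orbits of such $X$ gives
\begin{align*}
0\neq\Theta(\varphi,\Phi)=\sum_{X}\int_{G_{X}(\A)\backslash G(\A)}\Phi(g^{-1}\cdot X)\,\mathcal{P}_{G_{X}}(\varphi;g)\,dg.
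\end{align*}
So one of these periods is nonzero. Since the list was arbitrary, infinitely many fields occur. \qed

\section{Triple Product Periods}
We transfer Proposition~\ref{prop:main} to the group and apply the simple trace formula. Fix $\varphi$ and $S$ as in Theorem~\ref{thmA}. We may assume that $S$ is nonempty.

\subsection{The Weighted Trace Formula}
For $\xi\in C_{c}(G(\A))$, put
\begin{equation}\label{eq:J}
J(\xi):=\int_{[G]}\varphi(g)\sum_{\gamma\in G(F)}\xi(g^{-1}\gamma g)\,dg.
\end{equation}
The inner sum has moderate growth, so $J$ is a Radon measure on $G(\A)$.

For a finite place $v$, call $\xi_{v}\in C_{c}^{\infty}(G(F_{v}))$ \emph{cuspidal} if $\int_{N_{P}(F_{v})}\xi_{v}(xn)\,dn=0$ for all $x\in G(F_{v})$ and all unipotent radicals $N_{P}$ of proper parabolic $F_{v}$-subgroups. Such a function annihilates every irreducible admissible representation that is not supercuspidal.

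Let $\xi=\bigotimes_{w}\xi_{w}\in C_{c}^{\infty}(G(\A))$ have a cuspidal component. Then $R(\xi)$ is of trace class on $L^{2}([G])$ and vanishes on the orthogonal complement of the cusp forms \cite{DKV84}. Let $M_{\varphi}$ be multiplication by the bounded function $\varphi$. The operator $M_{\varphi}R(\xi)$ is of trace class and has a continuous kernel. Its trace is therefore the integral of that kernel over the diagonal \cite{Bri91}. Hence
\begin{equation}\label{eq:spectral}
J(\xi)=\sum_{\sigma}\sum_{u\in\mathfrak{B}(\sigma)}\int_{[G]}\varphi(g)\,(R(\xi)u)(g)\,\overline{u(g)}\,dg.
\end{equation}
Here $\sigma$ runs through an orthogonal decomposition of the cuspidal spectrum into irreducible subspaces, and $\mathfrak{B}(\sigma)$ is an orthonormal basis of $\sigma$.

\subsection{Cuspidal Test Functions}
For a class function $\kappa\in F[G]^{G}$, define $\nabla\kappa(x)\in\g$ by
\begin{align*}
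\langle\nabla\kappa(x),Z\rangle=\frac{d}{ds}\kappa(x\exp(sZ))\Big|_{s=0}.
\end{align*}
The map $\nabla\kappa$ is $G$-equivariant. An element $x$ is \emph{strongly regular} if its centralizer $G_{x}$ is a maximal torus. In that case the Weyl group acts freely at $x$, so the vectors $\nabla\kappa(x)$ span the Lie algebra of $G_{x}$. The geometric conjugacy class of $x$ is closed and is cut out by the class functions \cite{Ste65}.

\begin{lemma}\label{lem:cuspidal}
Let $v$ be finite, and let $\xi_{v}^{0}\in C_{c}^{\infty}(G(F_{v}))$. Suppose that $\nabla\kappa(x)$ is elliptic for all $x$ in the support of $\xi_{v}^{0}$. Then $\psi_{v}(t\kappa)\xi_{v}^{0}$ is cuspidal for some $t\in F_{v}$.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the ring of integers of $F_{v}$, with uniformizer $\varpi$. For a proper parabolic subgroup $P$, put $L_{P}=\nn_{P}(F_{v})\cap\g(\mathcal{O})$. An elliptic element does not lie in the Lie algebra $\nn_{P}^{\perp}$ of $P$. The support of $\xi_{v}^{0}$ and the space of proper parabolic subgroups are compact. Hence there is $c>0$ such that
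\begin{align*}
\max_{Z\in L_{P}}|\langle\nabla\kappa(x),Z\rangle|\geq c
\end{align*}
for all $P$ and all $x$ in the support.

Take $t=\varpi^{-3j}$, with $j$ large and independent of $x$ and $P$. Then $N_{P,j}=\exp(\varpi^{2j}L_{P})$ is a compact open subgroup of $N_{P}(F_{v})$, and $\xi_{v}^{0}$ is right invariant under it. For $x$ in the support and $Z\in L_{P}$, Taylor's formula gives
\begin{align*}
\psi_{v}\bigl(t\kappa(x\exp(\varpi^{2j}Z))\bigr)=\psi_{v}(t\kappa(x))\,\psi_{v}\bigl(\varpi^{-j}\langle\nabla\kappa(x),Z\rangle\bigr).
\end{align*}
The last factor is a nontrivial character of $L_{P}$, and the exponential map preserves Haar measure. Thus $\psi_{v}(t\kappa)\xi_{v}^{0}$ has integral zero over every coset $xN_{P,j}$. Summing over cosets proves the lemma.
\end{proof}

\begin{prop}\label{prop:group}
There is $\xi=\bigotimes_{w}\xi_{w}\in C_{c}^{\infty}(G(\A))$ with $J(\xi)\neq0$ such that, for every $v\in S$, the function $\xi_{v}$ is cuspidal and is supported on strongly regular elements.
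\end{prop}

\begin{proof}
By Proposition~\ref{prop:main}, there is $\Phi$ supported on elliptic elements at every $v\in S$ with $\Theta(\varphi,\Phi)\neq0$. For $\PGL_{n}$ we take the algebras $E_{v}$ to be fields. Some fiber $\mathcal{X}$ of $\chi$ makes a nonzero contribution to $\Theta(\varphi,\Phi)$. Choose a contributing $X_{0}\in\mathcal{X}(F)$, and put $T=G_{X_{0}}$. This torus is anisotropic at every $v\in S$, and $\mathcal{X}\simeq G/T$ by (K1). The Radon measure
\begin{equation}\label{eq:orbit-measure}
C_{c}(\mathcal{X}(\A))\ni\phi\longmapsto\int_{[G]}\varphi(g)\sum_{X\in\mathcal{X}(F)}\phi(g^{-1}\cdot X)\,dg
\end{equation}
is nonzero, because its absolutely convergent integral against $\Phi$ is nonzero.

The group $T(F)$ is Zariski dense in $T$. Choose a strongly regular $\gamma_{0}\in T(F)$, and let $\mathcal{C}\subset G$ be its conjugacy class, regarded as a closed subvariety. Then $\mathcal{C}\simeq G/T\simeq\mathcal{X}$ as $G$-varieties over $F$. This isomorphism carries \eqref{eq:orbit-measure} to the restriction $J_{\mathcal{C}}$ of $J$ to $\mathcal{C}(\A)$. Hence $J_{\mathcal{C}}\neq0$.

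Choose $\kappa\in F[G]^{G}$ with $\nabla\kappa(\gamma_{0})=X_{0}$. For $v\in S$ and $x\in\mathcal{C}(F_{v})$, the element $\nabla\kappa(x)$ is regular semisimple with centralizer $G_{x}$. This torus is isomorphic to $T$ over $F_{v}$, so $\nabla\kappa(x)$ is elliptic. Therefore $\mathcal{C}(F_{v})$ lies in the open set
\begin{align*}
\mathcal{U}_{v}:=\{x\in G(F_{v})\text{ strongly regular}:\ \nabla\kappa(x)\text{ is elliptic}\}.
\end{align*}
Choose $\xi^{0}=\bigotimes_{w}\xi_{w}^{0}\in C_{c}^{\infty}(G(\A))$ with $J_{\mathcal{C}}(\xi^{0})\neq0$. After cutting off away from $\mathcal{C}(F_{v})$, we may assume that $\xi_{v}^{0}$ is supported in $\mathcal{U}_{v}$ for $v\in S$. By Lemma~\ref{lem:cuspidal}, there are $t_{v}$ for which the functions $\xi_{v}:=\psi_{v}(t_{v}\kappa)\xi_{v}^{0}$ are cuspidal. Put $\xi_{S}=\bigotimes_{v\in S}\xi_{v}$. Since $\kappa$ is constant on $\mathcal{C}$, replacing $\xi_{S}^{0}$ by $\xi_{S}$ multiplies $J_{\mathcal{C}}(\xi^{0})$ by a nonzero constant.

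An element of $G(F)$ whose component outside $S$ lies in $\mathcal{C}(\A^{S})$ belongs to $\mathcal{C}(F)$. The Radon measure $\xi^{S}\mapsto J(\xi_{S}\otimes\xi^{S})$ on $G(\A^{S})$ thus has nonzero restriction to $\mathcal{C}(\A^{S})$. In particular, it is nonzero on some smooth factorizable $\xi^{S}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec:proofA}
Fix the finite part $\xi_{\fin}$ of the function in Proposition~\ref{prop:group}. Choose a compact open subgroup $K$ under which $\xi_{\fin}$ is bi-invariant. Then
\begin{align*}
D(\xi_{\infty}):=J(\xi_{\infty}\otimes\xi_{\fin})
\end{align*}
is a nonzero Radon measure on $G(F_{\infty})$.

Suppose that $\sigma$ makes a nonzero contribution to \eqref{eq:spectral} for some $\xi_{\infty}\otimes\xi_{\fin}$. Then $\sigma_{v}$ is supercuspidal for $v\in S$. Moreover, the bounded sesquilinear form $(u,u')\mapsto\int\varphi u\overline{u'}$ is nonzero on $\sigma^{K}$. By polarization and density, $\mathcal{T}(\varphi,u)\neq0$ for some cusp form $u\in\sigma^{K}$. So $\sigma$ has both properties in the theorem.

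Let $\Delta$ be the Casimir operator of the real Lie group $G(F_{\infty})$, formed with its Killing form $\mathbf{B}$. It remains to show that $\Delta$ takes infinitely many eigenvalues on the contributing $\sigma$. Suppose that these eigenvalues are all roots of a monic polynomial $Q$ of degree $m\geq1$. Then \eqref{eq:spectral} gives
\begin{equation}\label{eq:casimir}
D(Q(\Delta)\xi_{\infty})=0,\qquad\xi_{\infty}\in C_{c}^{\infty}(G(F_{\infty})).
\end{equation}

Let $\boldsymbol{\kappa}=(\kappa_{1},\ldots,\kappa_{l})$ generate $F[G]^{G}$. If $\gamma\in G(F)$ contributes to $D$ in \eqref{eq:J}, then $\gamma$ is strongly regular. Also, $\boldsymbol{\kappa}(\gamma)$ lies in a fixed compact subset of $\A_{\fin}^{l}$, and hence in a fixed lattice of $F_{\infty}^{l}$. Let $x$ be a point of the support of $D$. Near $x$, that support is contained in a single fiber $\boldsymbol{\kappa}=\boldsymbol{\kappa}(\gamma)$, with $\gamma$ strongly regular.

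Consider the real linear forms in $\boldsymbol{\kappa}-\boldsymbol{\kappa}(\gamma)$. Their $\mathbf{B}$-gradients at $x$ fill the Lie algebra of the centralizer of $x$, on which $\mathbf{B}$ is nondegenerate. One of these functions, say $\eta$, therefore has $\mathbf{B}(\nabla\eta,\nabla\eta)\neq0$ near $x$. It vanishes on the support of $D$ near $x$. For a smooth function $\phi$ supported close to $x$, we have on the set $\eta=0$
\begin{align*}
Q(\Delta)(\eta^{2m}\phi)=(2m)!\,\mathbf{B}(\nabla\eta,\nabla\eta)^{m}\phi.
\end{align*}
Since $D$ is a measure, \eqref{eq:casimir} shows that $D$ vanishes near $x$. This contradicts the choice of $x$ and completes the proof. \qed

\end{document}
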